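# The cost of heterogeneity in oscillator networks: How well can a given degree sequence synchronize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heterogeneity hinders synchronization because the Laplacian eigenratio of a network is at least the ratio $k_{\max}/k_{\min}$ of its extreme degrees. We prove that this is essentially the only obstacle the degrees impose. Every degree sequence with $k_{\min}\ge3$ that can be realized without self-links or repeated links has such a realization with eigenratio at most $(1+C/\sqrt{k_{\min}})\,k_{\max}/k_{\min}$, where $C$ is an absolute constant. Nothing is assumed about the size of the network, its density, or the shape of its degree distribution. The order of the correction is optimal for every value of $k_{\min}$ and $k_{\max}$, and the condition $k_{\min}\ge3$ cannot be dropped.

---

Pecora, Carroll, and Barahona [1] reduced the synchronizability of a large class of oscillator networks to one number, the ratio $R=\lambda_N/\lambda_2$ of the extreme nonzero Laplacian eigenvalues. Nishikawa, Motter, Lai, and Hoppensteadt [2] then found that heterogeneous networks have a larger $R$ than homogeneous ones, despite their shorter distances. They supported this finding with the bounds

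$$
\Big(1-\frac1N\Big)\frac{k_{\max}}{k_{\min}}\le R\le (N-1)\,k_{\max}\,\ell^e_{\max}\,\mathcal D_{\max}\overline{\mathcal D}, \tag{1}
$$

where $\ell^e_{\max}$ is the largest normalized load on a link, $\mathcal D_{\max}$ is the diameter, and $\overline{\mathcal D}$ is the average distance. The two sides are far apart. Since $\ell^e_{\max}\ge 2/(Nk_{\max})$, the upper bound is at least $\mathcal D_{\max}\overline{\mathcal D}$, so it diverges with $N$ even when the degrees are bounded. Equation (1) therefore leaves open how much synchronizability is lost through the degrees, and how much through the way the links are placed.

Later work has clarified part of this picture. Very general degree sequences admit wirings with arbitrarily poor synchronizability as $N$ grows [3], so the degrees can determine only the *best* attainable $R$. This optimum has been explored numerically [4]. For large $k$-regular networks it is known to approach $(k+2\sqrt{k-1})/(k-2\sqrt{k-1})$ [5,6]. For heterogeneous networks, estimates close to $k_{\max}/k_{\min}$ have been derived from the normalized Laplacian of random models [7]. The rigorous results behind such estimates have restricted scope. They concern sparse networks with bounded $k_{\max}/k_{\min}$ [8], networks with $k_{\min}\gg\ln^2N$ in which only expected degrees are prescribed [9], or bounded-degree networks with repeated links [10]. For arbitrary sequences, the closest result we know is Edmonds' theorem that a $k_{\min}$-edge-connected realization exists when $k_{\min}\ge2$ [11], which gives no size-independent bound on $\lambda_2$. What, then, is the best eigenratio that a given degree sequence allows?

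Here we answer this question for every sequence with $k_{\min}\ge3$, up to a factor $1+O(k_{\min}^{-1/2})$. The normalized Laplacian cannot be used for this purpose. Consider $r$ nodes linked to all others, a clique on about $\sqrt N$ further nodes, and no other links. This network is the only one with its degrees, and its normalized spectral gap vanishes as $N\to\infty$, however large $k_{\min}=r$ is. We work instead with the Laplacian itself. We solve the problem with fractional links, and then round the solution without changing any degree.

We use the setting of Refs. [1,2]. Identical oscillators obey $\dot x_i=F(x_i)+\sigma\sum_jL_{ij}H(x_j)$, where $L$ is the Laplacian, with eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. Suppose the master stability function is negative on a single bounded interval, whose endpoints have ratio $\beta$. Then some coupling strength $\sigma$ stabilizes the synchronous state exactly when $R<\beta$.

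A *realization* of $k_1,\dots,k_N$ is an undirected, unweighted network with these degrees and with no self-links or repeated links. A sequence that has a realization is *graphical*. We write $R_*$ for the least eigenratio among its realizations, and prove three statements.

**(I)** *Every graphical sequence has a realization satisfying both*

$$
\lambda_2\ge k_{\min}-26\sqrt{k_{\min}},\qquad \lambda_N\le k_{\max}+26\sqrt{k_{\max}} . \tag{2}
$$

**(II)** *There is an absolute constant $c>0$ such that every graphical sequence with $k_{\min}\ge3$ has a realization with $\lambda_2\ge c$.*

**(III)** *For any prescribed $3\le k_{\min}\le k_{\max}$, there are arbitrarily long graphical sequences with $R_*\ge(1+1/\sqrt{k_{\min}})\,k_{\max}/k_{\min}$.*

Our main result follows from (I) and (II): *there is an absolute constant $C$ such that every graphical sequence with $k_{\min}\ge3$ satisfies*

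$$
\frac{k_{\max}}{k_{\min}}\;\le\;R_*\;\le\;\Big(1+\frac{C}{\sqrt{k_{\min}}}\Big)\frac{k_{\max}}{k_{\min}} . \tag{3}
$$

To see this, let $\Pi$ be the orthogonal projection onto the vectors with zero sum, and write $A\preceq B$ when $B-A$ is positive semidefinite. The diagonal entries of $\lambda_2\Pi\preceq L\preceq\lambda_N\Pi$ give the lower bound, as in Fiedler's work [12]. If $k_{\min}\ge52^2$, Eq. (2) gives the upper bound with $C=104$. Otherwise, (II) and the general inequality $\lambda_N\le2k_{\max}$ give it with $C=2\cdot52^3/c$.

Statement (III) shows that the order of the correction in Eq. (3) cannot be improved. The condition $k_{\min}\ge3$ is also needed, since the only connected realization of $2,2,\dots,2$ is the ring, for which $R\sim N^2/\pi^2$.

We begin the proof of (I) by allowing fractional links. A *weighting* $w$ assigns a number $w_e$ to each pair $e=uv$ of distinct nodes. Its Laplacian is

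$$
L_w=\sum_e w_e\,b_eb_e^T,\qquad b_{uv}=\mathbf e_u-\mathbf e_v ,
$$

where $\mathbf e_u$ is a coordinate vector. Products of weightings are taken entrywise. Let $\mathcal P$ be the polytope of weightings with $0\le w_e\le1$ and $\sum_{e\ni v}w_e=k_v$ for every $v$. It is nonempty because the sequence is graphical. A pair is *fractional* if $0<w_e<1$.

We claim that *some $p\in\mathcal P$ satisfies*

$$
k_{\min}\,\Pi\preceq L_p\preceq(k_{\max}+1)\,\Pi . \tag{4}
$$

Let $p$ minimize $\frac12\sum_ep_e^2$ on $\mathcal P$. The constraints are linear, so there are Lagrange multipliers $\theta_v$ such that $p_{uv}$ is the point of $[0,1]$ nearest to $\theta_u+\theta_v$. Label the nodes so that $\theta_1\ge\dots\ge\theta_N$. For $0<\tau<1$, let $\Gamma_\tau$ be the network that links $u$ and $v$ when $\theta_u+\theta_v>\tau$, and let $d_v(\tau)$ be its degrees. These are threshold graphs, whose spectra are classical [13], and

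$$
L_p=\int_0^1L(\Gamma_\tau)\,d\tau,\qquad k_v=\int_0^1d_v(\tau)\,d\tau .
$$

In $\Gamma_\tau$, each of the $r=d_N(\tau)$ neighbors of node $N$ is linked to all other nodes. The links touching these $r$ nodes form a complete graph on $N$ nodes minus one on $N-r$ nodes. Hence $L(\Gamma_\tau)\succeq N\Pi-(N-r)\Pi=d_N(\tau)\Pi$.

Likewise, every nonisolated node other than node 1 is a neighbor of node 1. All links therefore lie within a set of $d_1(\tau)+1$ nodes, and $L(\Gamma_\tau)\preceq(d_1(\tau)+1)\Pi$. Integrating over $\tau$ proves Eq. (4).

The main difficulty is to round $p$. The solution of the Kadison–Singer problem rounds weights with a spectral error of the right order [14], but it does not preserve degrees. Refinements either control the degrees up to an additive error [15] or preserve them by reweighting the links [16]. Neither produces a realization.

Our argument borrows the resolvent barrier of Ref. [17]. It also uses a concave reserve term and a trace estimate, as do the recent constructive proofs of the Kadison–Singer theorem [18]. The counting and release of constraints follow Ref. [19]. The point specific to our problem is that it suffices to control the *diagonal* of the resolvent. This costs a bounded number of linear constraints per node, which leaves room to fix all the degrees.

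The rounding statement is as follows. *Let $p\in\mathcal P$ and $t_+,t_-\ge100$, and put $\kappa_\pm=25/t_\pm$. There is a $w\in\mathcal P$ with*

$$
\pm(L_w-L_p)\preceq t_\pm I+\kappa_\pm L_p , \tag{5}
$$

*whose fractional pairs can be oriented so that at most 12 leave any node.*

To prove it, define

$$
M_\pm(w)=t_\pm I\mp(L_w-L_p)+\kappa_\pm\big(L_{p(1-p)}-L_{w(1-w)}\big),\qquad G_\pm=M_\pm^{-1}.
$$

If both $M_\pm(w)$ are positive definite, then Eq. (5) holds, because $L_{p(1-p)}\preceq L_p$ and $L_{w(1-w)}\succeq0$. Fix an integer $q$ with $2^q\ge2N$. We maintain a weighting $w\in\mathcal P$ and a set $S$ of *active* nodes such that

$$
M_\pm(w)\succ0,\qquad \Psi(w):=\sum_\pm\sum_{v\in S}\big[t_\pm(G_\pm)_{vv}\big]^q\le2N . \tag{6}
$$

Initially $w=p$ and all nodes are active, so that $M_\pm=t_\pm I$ and $\Psi=2N$. Equation (6) implies

$$
(G_\pm)_{vv}\le2/t_\pm\qquad(v\in S). \tag{7}
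$$

Let $E$ be the set of fractional pairs with both ends in $S$. Only pairs in $E$ are ever changed. If an active node belongs to at most 12 pairs of $E$, we orient these pairs away from it and remove it from $S$. This preserves Eq. (6). If there is no such node and $S$ is nonempty, then $|E|\ge13|S|/2$. We show that in this case a pair of $E$ can be made integral while Eq. (6) is preserved.

Let $\mathcal Q$ be the set of weightings in $\mathcal P$ that satisfy Eq. (6) and agree with the current one outside $E$. On $\mathcal Q$, only the $S\times S$ block of $M_\pm$ varies. The corresponding Schur complement is the inverse of the $S\times S$ block of $G_\pm$, so by Eq. (7) its eigenvalues are at least $t_\pm/(2|S|)$. Positive definiteness thus persists under limits, and $\mathcal Q$ is compact.

Replace $w$ by a minimizer of $\Psi$ on $\mathcal Q$. Suppose, for a contradiction, that every pair of $E$ is still fractional. For a weighting $y$ supported on $E$, put

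$$
B_\pm=\sum_{e\in E}\gamma_e^\pm\,y_e\,b_eb_e^T,\qquad \gamma_e^\pm=\pm1+\kappa_\pm(1-2w_e).
$$

Since $\kappa_\pm\le1/4$, we have $|\gamma_e^\pm|\le5/4$. Omitting the label $\pm$, we find

$$
\begin{aligned}
M(w+\eta y)&=M-\eta B+\eta^2\kappa L_{y^2},\\
G(w+\eta y)&=G+\eta\,GBG+\eta^2\,G\,(BGB-\kappa L_{y^2})\,G+O(\eta^3).
\end{aligned}
$$

For each $v\in S$, impose the three linear conditions

$$
\sum_{e\ni v}y_e=0,\qquad (G_+B_+G_+)_{vv}=0,\qquad (G_-B_-G_-)_{vv}=0 .
$$

They define a subspace $Y$ of dimension at least $|E|-3|S|>|E|/2$.

Let $W_\pm$ be the diagonal matrix with entries $\partial\Psi/\partial(G_\pm)_{vv}$, which are positive on $S$ and zero elsewhere. Put $Z_\pm=G_\pm W_\pm G_\pm\succeq0$. For $y\in Y$, the first-order change of every term of $\Psi$ vanishes, so

$$
\Psi(w+\eta y)=\Psi(w)+\eta^2\,[Q_1(y)-Q_2(y)]+O(\eta^3), \tag{8}
$$

where

$$
Q_1(y)=\sum_\pm\operatorname{tr}(Z_\pm B_\pm G_\pm B_\pm),\qquad
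Q_2(y)=\sum_{e\in E}y_e^2\sum_\pm\kappa_\pm\,b_e^TZ_\pm b_e .
$$

The quadratic form $Q_1$ is positive semidefinite on $\mathbb R^E$. The form $Q_2$ is diagonal, and its coefficients are positive: $b_e$ is supported on $S$ and $b_e^TG_\pm b_e>0$, so $G_\pm b_e$ cannot vanish on $S$.

For $e=uv\in E$, Eq. (7) gives $b_e^TGb_e\le2(G_{uu}+G_{vv})\le8/t$. The coefficient of $y_e^2$ in $Q_1$ is therefore

$$
\sum_\pm(\gamma_e^\pm)^2\,(b_e^TG_\pm b_e)(b_e^TZ_\pm b_e)\le\sum_\pm\frac{25}{16}\,\frac{8}{t_\pm}\,b_e^TZ_\pm b_e=\frac12\sum_\pm\kappa_\pm\,b_e^TZ_\pm b_e .
$$

Rescale the coordinates so that $Q_2(y)=|y|^2$. Then $Q_1$ has trace at most $|E|/2<\dim Y$, so some vector $y$ in an orthonormal basis of $Y$ has $Q_1(y)<1=Q_2(y)$. For small $\eta\ne0$, the weighting $w+\eta y$ lies in $\mathcal Q$ and, by Eq. (8), has a smaller $\Psi$. This is the desired contradiction.

Every step reduces $|S|$ or $|E|$, so the process ends with $S$ empty. Each pair that is still fractional was oriented when its first end was removed. This proves the rounding statement.

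We next dispose of the remaining fractional pairs, using the odd-cycle argument of Fulkerson, Hoffman, and McAndrew [20]. Consider the polytope of weightings in $\mathcal P$ that agree with $w$ wherever $w$ is integral, and take one of its vertices. The vectors $\mathbf e_u+\mathbf e_v$ of the fractional pairs of this vertex are linearly independent. Each component formed by these pairs thus has no more pairs than nodes. Each of its nodes belongs to at least two fractional pairs, since the degrees are integers. The component is therefore a cycle. It is odd by linear independence, and all its weights equal $1/2$.

The total weight $\frac12\sum_vk_v$ is an integer, so the number of these cycles is even. Group them in twos. For each group, choose one node on each cycle and flip the weight of the pair they form, which is 0 or 1. Then assign 0 and 1 alternately around each cycle, starting from the chosen node, so as to compensate for the flip.

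The result is a realization, with weighting $a$ and Laplacian $L=L_a$. The difference $\varepsilon=a-w$ sums to zero at every node. It is supported on the fractional pairs of $w$ together with a matching, so its support can be oriented with at most 13 pairs leaving any node. For every vector $z$,

$$
z^TL_\varepsilon z=-2\sum_{u\to v}\varepsilon_{uv}z_uz_v=2\sum_{u\to v}\varepsilon_{uv}z_u(z_u-z_v)-2\sum_{u\to v}\varepsilon_{uv}z_u^2 .
$$

For any $s>0$, we have $2|\varepsilon_{uv}z_u(z_u-z_v)|\le sz_u^2+\varepsilon_{uv}^2(z_u-z_v)^2/s$. Since $|\varepsilon_e|\le1$ and $\varepsilon_e^2\le a_e+w_e$, it follows that

$$
\pm(L-L_w)\preceq13(s+2)\,I+\frac1s\,(L+L_w). \tag{9}
$$

To complete the proof of (I), take $p$ from Eq. (4) and choose

$$
t_-=5\sqrt{\max(k_{\min},400)},\qquad t_+=5\sqrt{\max(k_{\max},400)} .
$$

The first inequality in Eq. (2) is trivial if $k_{\min}<400$. If $k=k_{\min}\ge400$, Eqs. (4) and (5) give $L_w\succeq(k-10\sqrt k)\Pi$. Equation (9) with $s=\sqrt k/2$ then yields

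$$
\lambda_2\ge\Big(1-\frac2s\Big)(k-10\sqrt k)-13(s+2)\ge k-20.5\sqrt k-26\ge k-26\sqrt k .
$$

The second inequality follows from $\lambda_N\le2k_{\max}$ if $k_{\max}<400$. If $k=k_{\max}\ge400$, Eqs. (4) and (5) give $L_w\preceq(k+10.1\sqrt k)\Pi$. Equation (9) with $s=\sqrt k/2\ge10$ then yields

$$
\lambda_N\le\frac{s+1}{s-1}\,(k+10.1\sqrt k)+\frac{13s(s+2)}{s-1}\le k+(10.1+6.7+8.7)\sqrt k .
$$

This proves (I).

When $k_{\min}$ is small, Eq. (2) says nothing about $\lambda_2$, and (II) requires a separate argument. The idea is to cut a realization into pieces of bounded size and to join the pieces by degree-preserving switches. If a switch is blocked by an existing link, that link supplies the connection instead.

Set $D=1024$ and $K=8D$. Start from a connected realization. One exists because every component contains a cycle, and exchanging the ends of two links on cycles in different components merges those components. There are finitely many connected networks with $N\le K$, so we may assume $N>K$.

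Choose a spanning forest that is minimal subject to every tree having more than $K$ nodes. In each tree choose a *center*, whose removal leaves branches each containing at most half of the tree's nodes. By minimality, every branch has at most $K$ nodes. Group the branches at each center into *pieces* of between $K$ and $3K$ nodes. A piece $P$ and its center span a subtree $T_P$ with at most $3K$ links. These subtrees share no links, and they cover all nodes.

The forest degrees in a branch of $m$ nodes are positive and sum to $2m-1$. Hence more than half of the nodes of every piece have forest degree at most 2. Because $k_{\min}\ge3$, each such node can *pick* an incident link outside the forest.

Orient every picked link away from a node that picked it. At each node, group the incoming picked links in twos, leaving at most one over. Call each of these groups of one or two links a *unit*. A unit is picked by at most four nodes, while a piece contains more than $4D$ picking nodes. By Hall's theorem, we can give every piece $D$ units of its own, each containing a link picked by one of its nodes.

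Now take an auxiliary network on the set of pieces, with degrees at most $D$ and spectral gap at least 1. The complete graph will do if there are at most $D$ pieces, and otherwise (I) provides a $D$-regular one. We call its links *connections*. For each connection $PQ$, reserve one unit of $P$ and one of $Q$, using no unit twice, and make the following choices.

- In the unit of $P$, let $uv$ be a link picked by $u\in P$.
- In the unit of $Q$, consider a link picked by $u'\in Q$. If $u'$ is its tail and the unit has two links, let $g$ be their common head and $h$ the other tail. Otherwise, let $g=u'$ and let $h$ be the other end of the link.

We *mark* $u$, $u'$, and $h$ for this connection. A node can be marked only through the unit containing the link it picked, or through the one-link unit directed toward it. It is thus marked for at most two connections.

The *switch* of $PQ$ replaces $uv$ and $gh$ by $ug$ and $vh$, which preserves all degrees. Perform switches, each at most once, until no remaining switch can be made without creating a self-link or a repeated link. Different switches remove different original links. Consequently, forest links, newly created links, and the link $u'g$ (when $g\ne u'$) are never removed.

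If the switch of $PQ$ was performed, the final network contains $ug$. If it was not, then $uv$ and $gh$ are still present and the switch is blocked. This means that $u=g$, or $v=h$, or one of the links $ug$ and $vh$ is present. In every case, $u$ and $u'$ are joined by a path of at most four links, each of which contains a node marked for $PQ$. No link belongs to more than four of these paths.

We can now bound $\lambda_2$ by the path method [21]. Let $z$ have zero sum, and let $\mathcal E=z^TLz$ in the final network. Let $\mathcal E_P$ be the contribution of the links of $T_P$, so that $\sum_P\mathcal E_P\le\mathcal E$. Write $z_P$ for the value of $z$ at the center of $P$, and $\bar z$ for the mean of the $z_P$.

The Cauchy–Schwarz inequality gives $(z_i-z_P)^2\le3K\mathcal E_P$ for every node $i$ of $T_P$. It also gives $\sum_{PQ}(z_u-z_{u'})^2\le16\mathcal E$, where the sum runs over connections. By the spectral gap of the auxiliary network,

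$$
\sum_P(z_P-\bar z)^2\le\sum_{PQ}(z_P-z_Q)^2\le3\,(3KD+16)\,\mathcal E .
$$

Summing over the subtrees, we obtain

$$
|z|^2\le\sum_i(z_i-\bar z)^2\le2(3K+1)(3K+9KD+48)\,\mathcal E .
$$

The coefficient is an absolute constant, which proves (II).

Statement (III) follows from the Alon–Boppana argument [22]. Let two nodes have degree $k_{\max}$ and all others degree $k=k_{\min}$. This sequence is graphical for large even $N$. Fix $r$. For large $N$, every connected realization contains two disjoint, nonadjacent balls of radius $r$ that avoid the two special nodes.

On each ball, $L$ restricts to $kI-A$, where $A$ is the adjacency matrix of the ball. Closed walks from the root of the radius-$r$ ball in the $k$-regular tree project injectively to closed walks in our ball. The largest eigenvalue of $A$ is therefore at least that of the tree ball, which tends to $2\sqrt{k-1}$ as $r\to\infty$. A combination of the two leading eigenvectors with zero sum gives $\lambda_2\le k-2\sqrt{k-1}+o(1)$, uniformly over realizations.

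Finally, $\lambda_N\ge k_{\max}$ and $2\sqrt{k-1}/k\ge1/\sqrt k$. Since $1/(1-x)>1+x$ for $0<x<1$, statement (III) follows for large $N$.

Equation (3) has a direct meaning for network design. Oscillators with threshold $\beta$ cannot be stably synchronized on any realization if $k_{\max}/k_{\min}\ge\beta$. They can be on some realization if $k_{\max}/k_{\min}<\beta/(1+C/\sqrt{k_{\min}})$. The size of the network, its mean degree, and the variance of its degrees can matter only inside this window. In particular, a graphical scale-free sequence with fixed $k_{\min}\ge3$ has $R_*$ of order $k_{\max}$, whatever its scaling exponent and however large its hubs.

The result has two limitations. It asserts that a good wiring exists, and it does not describe a typical one. Also, the constants are not optimal, and the value of $C$ obtained for small $k_{\min}$ is too large for numerical use. It would be interesting to know whether 26 can be replaced by $2+o(1)$ in Eq. (2) as $k_{\min}\to\infty$, as it can for large regular networks.

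In conclusion, we have determined the best synchronizability compatible with any graphical degree sequence with $k_{\min}\ge3$. The determination is within an absolute constant factor in general, and it is asymptotically exact as $k_{\min}$ grows. The lower bound of Ref. [2] is thus essentially attained for each such sequence, and the dependence of its upper bound on size, distance, and load can be removed entirely by rewiring. The unavoidable cost of heterogeneity is the ratio of the largest degree to the smallest.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998); M. Barahona and L. M. Pecora, Phys. Rev. Lett. **89**, 054101 (2002).

[2] T. Nishikawa, A. E. Motter, Y.-C. Lai, and F. C. Hoppensteadt, Phys. Rev. Lett. **91**, 014101 (2003).

[3] F. M. Atay, T. Bıyıkoğlu, and J. Jost, arXiv:nlin/0407024.

[4] B. Wang, H. Tang, T. Zhou, and Z. Xiu, arXiv:cond-mat/0512079; L. Donetti, P. I. Hurtado, and M. A. Muñoz, arXiv:0710.4886.

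[5] J. Friedman, Mem. Am. Math. Soc. **195**, No. 910 (2008).

[6] J. Ma, Q. Tang, Y. Wang, and Z. Zheng, arXiv:2604.17907.

[7] A. E. Motter, New J. Phys. **9**, 182 (2007); D.-H. Kim and A. E. Motter, Phys. Rev. Lett. **98**, 248701 (2007).

[8] A. Z. Broder, A. M. Frieze, S. Suen, and E. Upfal, SIAM J. Comput. **28**, 541 (1998).

[9] F. Chung, L. Lu, and V. Vu, Proc. Natl. Acad. Sci. USA **100**, 6313 (2003).

[10] A. Dogon and G. Maor, arXiv:2611.09732.

[11] J. Edmonds, J. Res. Natl. Bur. Stand. B **68**, 73 (1964).

[12] M. Fiedler, Czech. Math. J. **23**, 298 (1973).

[13] R. Merris, Linear Algebra Appl. **199**, 381 (1994); N. V. R. Mahadev and U. N. Peled, *Threshold Graphs and Related Topics* (North-Holland, Amsterdam, 1995).

[14] A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. Math. **182**, 327 (2015); R. Kyng, K. Luh, and Z. Song, arXiv:1901.06731.

[15] E. Akbas and S. Sra, arXiv:2609.20785.

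[16] A. Jambulapati, V. Reis, and K. Tian, arXiv:2305.08434; L. C. Lau, R. Wang, and H. Zhou, arXiv:2408.06146.

[17] J. Batson, D. A. Spielman, and N. Srivastava, arXiv:0808.0163.

[18] E. Ezeunala and H. Jiang, arXiv:2609.17266; T. Kathuria, arXiv:2609.18913; A. Jadbabaie, A. Saberi, and S. Sra, arXiv:2609.23855; N. Bansal, arXiv:2612.50729.

[19] J. Beck and T. Fiala, Discrete Appl. Math. **3**, 1 (1981); N. Bansal and S. Garg, in *Proceedings of the 49th ACM Symposium on Theory of Computing* (2017).

[20] D. R. Fulkerson, A. J. Hoffman, and M. H. McAndrew, Can. J. Math. **17**, 166 (1965).

[21] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[22] A. Nilli, Discrete Math. **91**, 207 (1991).
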